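\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FV}{\mathrm{FV}}
\newcommand{\FTV}{\mathrm{FTV}}
\newcommand{\Iso}{\mathit{Iso}(\top)}
\newcommand{\lam}[2]{\lambda #1.\,#2}
\newcommand{\Lam}[2]{\Lambda #1.\,#2}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\newcommand{\etatop}{\eta_{top}}
\newcommand{\SPtop}[1]{SP_{top#1}}
\newcommand{\rts}{(\lambda\beta\eta\pi*)'}
\newcommand{\prts}{(\lambda^2\beta\eta\pi*)'}
\newcommand{\rtc}{\stackrel{*}{\to}}
\newcommand{\Rtc}{\stackrel{*}{\Rightarrow}}
\newcommand{\lc}{\mathrel{\triangleright}}
\newcommand{\st}{{*}}

\title[Termination outside terminal types]{Non-termination and restricted
termination of extensional lambda-calculi with surjective pairing and
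terminal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem of Akama's paper arXiv:1805.02004 asserts strong
normalization (SN) for Curien and Di Cosmo's rewriting system with
surjective pairing and terminal type, and for its polymorphic extension.
This theorem is false, so it has no proof at full strength: a closed simply
typed term rewrites to itself in two steps. Moreover, no rewriting relation
that contains $\beta$-reduction, is stable under contexts, and generates the
same equational theory is both SN and confluent. We then give a short proof
of a corrected theorem, polymorphism included: every reduction sequence has
only finitely many steps outside the subterms whose types are isomorphic to
the terminal type. The proof is one postponement lemma, which reduces the
claim to SN of $\beta$-reduction in System F. If these subterms may only be
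rewritten by the rule producing canonical terms, the system becomes SN,
remains confluent, and keeps its normal forms.
\end{abstract}

\maketitle

\section{Introduction}

The typed $\lambda$-calculus with extensional functions, surjective pairs
and a terminal type $\top$ presents the free cartesian closed
category~\cite{LS}. Its equational theory $\lambda\beta\eta\pi*$ is
decidable, but reading the axioms from left to right does not give a
confluent rewriting system. There are several ways around this.
\begin{itemize}
\item Expansion. The extensionality axioms are read from right to left, and
are applied at suitable positions only~\cite{A93,DK,JG}.

\item Evaluation. Normal forms are extracted from a model, without
rewriting~\cite{CDS}.

\item Completion. Curien and Di Cosmo~\cite{CD} keep the contractions and add
rules that join the critical pairs. Their systems, $\rts$ and the
polymorphic $\prts$, are stable under contexts, confluent (CR) and weakly
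normalizing.
\end{itemize}

Curien and Di Cosmo proved strong normalization (SN) in two restricted
cases, recalled in Remark~\ref{rem:CD}, and left the general case open.
Akama~\cite{A17}, \cite[Corollaries~3.10 and~4.21]{A18} claimed SN of both
systems, by a reducibility argument relativized to the terms without the
constant $\st$.

That argument cannot be simplified or repaired, because its conclusion is
false. We prove the following instead, for both calculi.
\begin{itemize}
\item The system has a reduction cycle of length two
(Theorem~\ref{thm:cycle}). This answers Curien and Di Cosmo's question
negatively.

\item No other choice of rules gives an SN and CR system for the theory, as
long as $\beta$-reduction and stability under contexts are kept
(Theorem~\ref{thm:nogo}).

\item Every infinite reduction eventually works only inside subterms whose
types are isomorphic to $\top$ (Theorem~\ref{thm:main}). Such a subterm can
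be normalized in one step. Forbidding the other rules inside it yields an SN
and CR relation with the original normal forms (Corollaries~\ref{cor:sn}
and~\ref{cor:cr}).
\end{itemize}
The third result is necessarily weaker than the claim of~\cite{A18}. Its
termination proof defines no reducibility predicate and uses no lemma
of~\cite{A18}. The only result it imports is Girard's theorem on
$\beta$-reduction in System F, which involves neither extensionality nor
terminal types.

Section~\ref{sec:prelim} fixes the systems (Subsection~\ref{sub:def}), gives
the cycle (Subsection~\ref{sub:cycle}), and locates the error in~\cite{A18}
(Subsection~\ref{sub:gap}). Section~\ref{sec:nogo} proves the impossibility
result, and Section~\ref{sec:sn} the corrected theorem. The appendix
discusses related work and the origin of the techniques.

\section{Preliminary}\label{sec:prelim}

\subsection{The two rewriting systems}\label{sub:def}

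Types and terms are given by
\begin{align*}
\varphi,\psi&::=\top\mid X\mid\varphi\to\psi\mid\varphi\times\psi
   \mid\Pi X.\,\varphi,\\
t,u&::=\st^\top\mid x^\varphi\mid\lam{x^\varphi}{t}\mid tu\mid\pair{t}{u}
   \mid\pi_1t\mid\pi_2t\mid\Lam{X}{t}\mid t\varphi ,
\end{align*}
with the usual Church-style typing. All terms are well typed, and $\equiv$
is identity up to renaming of bound variables. The free term variables and
free type variables of $t$ form the sets $\FV(t)$ and $\FTV(t)$.

\begin{definition}[\cite{CD}]\label{def:system}
The set $\Iso$ consists of the types
\[
\tau::=\top\mid\varphi\to\tau\mid\tau_1\times\tau_2\mid\Pi X.\,\tau ,
\]
where $\varphi$ is arbitrary. The letter $\tau$ always ranges over $\Iso$.
The \emph{canonical terms} are $\st^\top$ and
\[
\st^{\varphi\to\tau}\equiv\lam{x^\varphi}{\st^\tau},\qquad
\st^{\tau_1\times\tau_2}\equiv\pair{\st^{\tau_1}}{\st^{\tau_2}},\qquad
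\st^{\Pi X.\tau}\equiv\Lam{X}{\st^\tau}.
\]
The relation $\to$ of $\prts$ is the closure under all contexts of four
groups of rules.
\begin{itemize}
\item The \emph{computation rules}:
\begin{align*}
&(\beta)&(\lam{x}{v})w&\to v[x:=w],\\
&(\pi_i)&\pi_i\pair{v_1}{v_2}&\to v_i\qquad(i=1,2),\\
&(\beta^2)&(\Lam{X}{v})\psi&\to v[X:=\psi].
\end{align*}
\item The \emph{extensionality rules}:
\begin{align*}
&(\eta)&\lam{x}{ux}&\to u\qquad(x\notin\FV(u)),\\
&(SP)&\pair{\pi_1u}{\pi_2u}&\to u,\\
&(\eta^2)&\Lam{X}{uX}&\to u\qquad(X\notin\FTV(u)).
\end{align*}
\item The \emph{top rules}:
\begin{align*}
&(\etatop)&\lam{x^\tau}{u\,\st^\tau}&\to u\qquad(x\notin\FV(u)),\\
&(\SPtop1)&\pair{\pi_1u}{\st^\tau}&\to u
   \qquad(u\text{ of type }\varphi\times\tau),\\
&(\SPtop2)&\pair{\st^\tau}{\pi_2u}&\to u
   \qquad(u\text{ of type }\tau\times\varphi).
\end{align*}
\item The rule $(g)$: $u^\tau\to\st^\tau$, where $u\not\equiv\st^\tau$.
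\end{itemize}
The system $\rts$ is the fragment without $\Pi$, $\Lambda$ and type
application.
\end{definition}

These are the systems of \cite[Subsection~2.1 and Section~4]{A18}. The
equational theory of each calculus is the equivalence generated by $\to$. We
write $\rtc$ for the reflexive, transitive closure of $\to$. Reduction
preserves types and creates no free variables. The simply typed terms are
closed under reduction, so a counterexample need only be given in $\rts$,
and SN or CR need only be proved in $\prts$.

We call a term \emph{terminal} if its type is in $\Iso$.

\begin{lemma}\label{lem:types}
\begin{enumerate}
\item\label{types:subst} A substitution instance of a terminal term is
terminal.
\item\label{types:elim} If $u$ is terminal, so is every term $uw$, $\pi_iu$
or $u\psi$.
\item\label{types:intro} A non-terminal term $\lam{x}{v}$, $\pair{v_1}{v_2}$
or $\Lam{X}{v}$ has a non-terminal immediate subterm.
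\item\label{types:can} Every subterm of a canonical term is canonical, and
canonical terms are normal.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $\tau$, the set $\Iso$ is closed under type substitution.
This gives \eqref{types:subst}, and then \eqref{types:elim} and
\eqref{types:intro} are read off the grammar of $\Iso$. The first half of
\eqref{types:can} holds by definition. The second follows because no redex
is canonical.
\end{proof}

\subsection{The rule $(\etatop)$, and a cycle of length two}
\label{sub:cycle}

\begin{theorem}\label{thm:cycle}
Neither $\rts$ nor $\prts$ is SN.
\end{theorem}

\begin{proof}
Take the closed terms
\[
A\equiv\lam{y^\top}{(\lam{x^\top}{y})\,y}\quad\text{of type }\top\to\top,
\qquad
B\equiv A\,\st^\top\quad\text{of type }\top .
\]
Then
\begin{equation}\label{eq:cycle}
AB\ \to_\beta\ (\lam{x^\top}{B})\,B\ \equiv\
(\lam{x^\top}{A\,\st^\top})\,B\ \to_{\etatop}\ AB .
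\end{equation}
The second step is allowed because $x\notin\FV(A)$.
\end{proof}

The function $\lam{x}{A\,\st}$ discards its argument, but $(\etatop)$ turns
it into a function that uses its argument. The other top rules revive
discarded terms in the same way.

\begin{remark}\label{rem:pair}
Each of the three top rules gives a cycle when it is added alone to the
computation rules. For $(\SPtop1)$, let $\tau=X\to\top$, let $c^X$ be a
variable, and put
\[
D\equiv\lam{s^X}{(\pi_2\pair{s}{\st^\tau})\,s}\quad\text{of type }\tau,
\qquad
W\equiv\pi_1\pair{c}{D}\quad\text{of type }X .
\]
Then
\[
DW\to_\beta(\pi_2\pair{\pi_1\pair{c}{D}}{\st^\tau})\,W
\to_{\SPtop1}(\pi_2\pair{c}{D})\,W\to_{\pi_2}DW .
\]
The case of $(\SPtop2)$ is symmetric.
\end{remark}

\subsection{Where the relativized reducibility method breaks}
\label{sub:gap}

In~\cite{A18}, a term of type $\top$ is reducible if it is SN, and a function
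is reducible if it takes reducible arguments to reducible results.
Lemma~3.4(2) there states that $\lam{x}{v}$ is reducible under two
hypotheses:
\begin{enumerate}
\item[(a)] $v[x:=u]$ is reducible for all reducible $u$;
\item[(b)] if $v\equiv w\,\st$ with $x\notin\FV(w)$, then $w$ is reducible.
\end{enumerate}
Case~6 of its proof applies the induction hypothesis to a reduct $v'$ of $v$.
However, (b) does not pass from $v$ to $v'$. Assuming that $\st$ does not
occur in $v$ does not help, since $(g)$ introduces $\st$.

The lemma itself is false. To see this, consider the terms
\[
s::=a\mid(\lam{x^\top}{s})\,a,
\]
where $a$ is $\st^\top$ or a variable of type $\top$. This class is closed
under $\to$, and each step in it lowers the total number of applications and
variable occurrences. So $B$ and $v\equiv Az$ are SN, where $z^\top$ is a
variable other than $x$. Thus $v$ satisfies (a), and satisfies (b) vacuously.
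But $(\lam{x}{v})B\to_g(\lam{x}{B})B$, which lies on the
cycle~\eqref{eq:cycle}. Hence $\lam{x}{v}$ is not reducible. As $\st$ does
not occur in $v$, this also refutes the relativized version,
\cite[Lemma~3.7]{A18}.

\section{Non-SN proof for systems stable under contexts}\label{sec:nogo}

One might try to save SN by restricting $(\etatop)$, for instance to
non-terminal redexes in which $u$ is a variable, or by choosing quite
different rules. All such attempts fail.

\begin{theorem}\label{thm:nogo}
Let $\Rightarrow$ be a relation on the terms of $\rts$, or on those of
$\prts$. Suppose that
\begin{enumerate}
\item\label{nogo:ctx} $\Rightarrow$ is stable under contexts;
\item\label{nogo:beta} $(\lam{x}{v})w\Rtc v[x:=w]$ for every $\beta$-redex;
and
\item\label{nogo:eq} the equivalence generated by $\Rightarrow$ is the
equational theory of the calculus.
\end{enumerate}
Then $\Rightarrow$ is not both SN and CR.
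\end{theorem}

\begin{proof}
Assume that it is both. Let $\tau=(X\to\top)\to\top$, and let $f$ be a
variable of type $\tau\to X$.

We first show that $f$ is $\Rightarrow$-normal. Suppose $f\Rightarrow N$, so
that the theory proves $f=N$. If $f\notin\FV(N)$, then renaming $f$ to a
fresh $f'$ gives $f'=N=f$. This is impossible, since $f$ and $f'$ are
distinct $\to$-normal forms and $\to$ is CR (by~\cite{CD}, or by
Corollary~\ref{cor:cr}, whose proof does not use this section). So
$f\in\FV(N)$. By \eqref{nogo:ctx}, we can rewrite a free occurrence of $f$ in
$N$ to $N$ again, and so on forever. This contradicts SN.

The theory proves $\lam{x^\tau}{f\,\st^\tau}=f$. Since $f$ is normal,
\eqref{nogo:eq} and CR give
\begin{equation}\label{eq:forced}
\lam{x^\tau}{f\,\st^\tau}\ \Rtc\ f .
\end{equation}
Take variables $h^{\top\to X}$ and $k^{X\to\top}$, and put
\begin{align*}
P&\equiv\lam{y^\tau}{h\bigl(y\,(\lam{w^X}{k((\lam{x^\tau}{w})\,y)})\bigr)}
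  &&\text{of type }\tau\to X,\\
Q&\equiv\lam{q^{X\to\top}}{\bigl(\lam{f}{q\,(f\,\st^\tau)}\bigr)P}
  &&\text{of type }\tau,\\
K&\equiv\lam{w^X}{k((\lam{x^\tau}{w})\,Q)}
  &&\text{of type }X\to\top .
\end{align*}
By \eqref{nogo:ctx} and \eqref{nogo:beta}, with \eqref{eq:forced} in the
fourth line,
\begin{align*}
PQ&\Rtc h\,(QK)\\
&\Rtc h\bigl((\lam{f}{K(f\,\st^\tau)})\,P\bigr)\\
&\Rtc h\bigl((\lam{f}{k((\lam{x^\tau}{f\,\st^\tau})\,Q)})\,P\bigr)\\
&\Rtc h\bigl((\lam{f}{k(fQ)})\,P\bigr)\\
&\Rtc h\,(k\,(PQ)).
\end{align*}
The last term contains $PQ$ properly. So this reduction is nonempty, and by
\eqref{nogo:ctx} it can be repeated forever. This contradicts SN.
\end{proof}

\section{Restricted SN proof by postponement}\label{sec:sn}

Each infinite reduction above eventually stays within a terminal subterm. We
show that this is always so. We work in $\prts$.

\begin{definition}[Live]
A subterm occurrence is \emph{live} if neither it nor any subterm occurrence
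containing it is terminal. A step $t\to t'$ is \emph{live} if its redex is.
\end{definition}

In particular, no $(g)$-step is live. Let $|t|$ be the result of replacing
each maximal terminal subterm of $t$ by the canonical term of its type, so
that $t\rtc|t|$. We use four relations:
\begin{itemize}
\item $s\sim t$ means $|s|\equiv|t|$;
\item $s\lc t$ is a live step by a computation rule;
\item $s\to_e t$ is a step, live or not, by $(\eta)$, $(SP)$ or $(\eta^2)$;
\item $\succeq$ is the reflexive, transitive closure of the union of these
three.
\end{itemize}
The top rules are absent from this list, because modulo $\sim$ they are
instances of the extensionality rules.

\begin{lemma}\label{lem:sim}
\begin{enumerate}
\item\label{sim:cong} The equivalence $\sim$ is stable under contexts. If
$v\sim v'$ and $w\sim w'$, then $v[x:=w]\sim v'[x:=w']$ and
$v[X:=\psi]\sim v'[X:=\psi]$.
\item\label{sim:dead} If a step $s\to t$ is not live, then $s\sim t$.
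\item\label{sim:all} If $s\to t$, then $s\succeq t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing terminal subterms of $t$ by terms of the same types does not change
$|t|$. This gives \eqref{sim:dead}, and $C[v]\sim C[\,|v|\,]$ for a context
$C$. With Lemma~\ref{lem:types}\,\eqref{types:subst}, it also gives
$v[x:=w]\sim|v|[x:=|w|]$ and $v[X:=\psi]\sim|v|[X:=\psi]$. So
\eqref{sim:cong} holds. For \eqref{sim:all}, only the top rules remain. In
any context,
\[
\lam{x^\tau}{u\,\st^\tau}\sim\lam{x^\tau}{ux}\to_e u,\qquad
\pair{\pi_1u}{\st^\tau}\sim\pair{\pi_1u}{\pi_2u}\to_e u,
\]
and $(\SPtop2)$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:copy}
Let $E$ be a live redex of an extensionality rule or a top rule, with
contractum $u$. Then at least one of the copies of $u$ displayed in the
left-hand side of the rule is live.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:types}\,\eqref{types:intro}, some immediate subterm of $E$
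is live. It is not $\st^\tau$, so it has a displayed copy of $u$ as an
immediate subterm. This copy has the type of $E$, and hence is live too.
\end{proof}

\begin{lemma}[Postponement]\label{lem:post}
If $s\succeq t\lc t'$, then $s\lc s'\succeq t'$ for some $s'$.
\end{lemma}

\begin{proof}
By induction on the length of the chain $s\succeq t$, it suffices to treat a
single link. The case $s\lc t$ is trivial. The redex $\Delta$ of $t\lc t'$ is
one of
\[
(\lam{x}{v})w,\qquad\pi_i\pair{v_1}{v_2},\qquad(\Lam{X}{v})\psi .
\]
We call the displayed abstraction or pair the \emph{head} of $\Delta$, and
$v,w,v_1,v_2$ its \emph{parts}. Since $\Delta$ is live, so is its head, by
Lemma~\ref{lem:types}\,\eqref{types:elim}.

Suppose $s\sim t$. Then $s$ and $t$ have the same live positions, with the
same symbols at them. So at the position of $\Delta$, the term $s$ has a live
redex of the same rule, whose parts are $\sim$-related to those of $\Delta$.
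Contracting it gives $s\lc s'\sim t'$, by
Lemma~\ref{lem:sim}\,\eqref{sim:cong}.

Suppose $s\equiv C[E]\to_e C[u]\equiv t$, where $E$ is $\lam{x}{ux}$,
$\pair{\pi_1u}{\pi_2u}$ or $\Lam{X}{uX}$. This step changes no type at a
position of $C$. There are four possible positions of $u$ relative to
$\Delta$.
\begin{enumerate}
\item They are disjoint. Then the two steps can be exchanged, so
$s\lc s'\to_e t'$.

\item $\Delta$ lies in $u$, possibly being $u$ itself. Then $t'\equiv C[u']$
with $u\to u'$, and $E$ is live in $s$. By Lemma~\ref{lem:copy}, some copy of
$u$ in $E$ is live, and so is the copy of $\Delta$ in it. Contract that
redex to obtain $s\lc s'$. Next rewrite the other copy of $u$, if there is
one, to $u'$, and then apply the extensionality rule. Thus $s'\rtc t'$, and
$s'\succeq t'$ by Lemma~\ref{lem:sim}\,\eqref{sim:all}.

\item $u$ is the head of $\Delta$. Then in place of $\Delta$, the term $s$ has
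\[
(\lam{x}{ux})w,\qquad\pi_i\pair{\pi_1u}{\pi_2u},\qquad\text{or}\qquad
(\Lam{X}{uX})\psi .
\]
This is a live computation redex with contractum $\Delta$. So
$s\lc t\lc t'$.

\item $u$ lies in a part of $\Delta$. Then $s$ has a live redex of the same
rule at the position of $\Delta$. Contract it to obtain $s\lc s'$. Since
$\to_e$ is stable under contexts and under term and type substitutions, $s'$
rewrites to $t'$ by zero or more $\to_e$-steps.\qedhere
\end{enumerate}
\end{proof}

Girard's theorem~\cite[Chapter~14]{GTL} states that System F with the rules
$(\beta)$ and $(\beta^2)$ is SN. It implies that the computation rules are
SN. Indeed, read $\top$ as a fresh type variable and $\st^\top$ as a fresh
term variable, and use the standard coding of
products~\cite[Chapter~11]{GTL}:
\begin{gather*}
\varphi_1\times\varphi_2:=\Pi Z.\,(\varphi_1\to\varphi_2\to Z)\to Z,\\
\pair{v_1}{v_2}:=\Lam{Z}{\lam{k}{k\,v_1v_2}},\qquad
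\pi_it:=t\,\varphi_i\,(\lam{x_1}{\lam{x_2}{x_i}}).
\end{gather*}
The coding commutes with substitution, and turns each computation step into
at least one step of System F.

\begin{theorem}[Termination of live steps]\label{thm:main}
Every reduction sequence of $\rts$ or $\prts$ has only finitely many live
steps.
\end{theorem}

\begin{proof}
Call a term $s$ \emph{divergent} if there is an infinite chain
\[
s\succeq t_1\lc t_1'\succeq t_2\lc t_2'\succeq\cdots .
\]
In that case Lemma~\ref{lem:post} gives $s\lc s'\succeq t_1'$, and $s'$ is
again divergent. A divergent term would therefore start an infinite sequence
of computation steps, contrary to Girard's theorem. So no term is divergent.
By Lemma~\ref{lem:sim}\,\eqref{sim:all}, every reduction sequence has only
finitely many $\lc$-steps.

After the last of these, consider the number of live subterm occurrences. A
step that is not live leaves it unchanged. A live step now uses an
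extensionality rule or a top rule. By Lemma~\ref{lem:copy}, it replaces its
redex by a proper subterm that was already live, so it lowers the number.
Hence only finitely many live steps remain.
\end{proof}

\begin{definition}
We write $t\to_0t'$ if $t\to t'$ by a live step or by a $(g)$-step.
\end{definition}

\begin{corollary}\label{cor:sn}
In both calculi, $\to_0$ is SN and has the same normal forms as $\to$. In
particular, $\to$ is weakly normalizing.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, an infinite $\to_0$-sequence would eventually
consist of $(g)$-steps. But by Lemma~\ref{lem:types}\,\eqref{types:can}, a
$(g)$-step lowers the number of non-canonical subterm occurrences: the redex
and the subterms containing it were non-canonical, and all subterms of the
contractum are canonical.

In a $\to_0$-normal term, every terminal subterm is canonical and hence
contains no redex. Any redex of the term would thus be live, so there is
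none. The converse holds since ${\to_0}\subseteq{\to}$.
\end{proof}

\begin{remark}\label{rem:CD}
Curien and Di Cosmo proved SN in two cases~\cite{CD,DC}: for the system
without the top rules, and for the $(g)$-normal terms in the system without
$(\beta^2)$. By Remark~\ref{rem:pair}, none of the top rules can be added to
the first result. The second is a special case of Theorem~\ref{thm:main},
since every redex of a $(g)$-normal term is live and every rule except
$(\beta^2)$ preserves $(g)$-normality. The rule $(\beta^2)$ causes no trouble
in our proof because $\sim$, unlike $(g)$-normality, is preserved by type
substitution.
\end{remark}

\subsection{Confluence}

In \cite[Corollary~4.21]{A18}, CR is deduced from the false SN claim and two
published facts:
\begin{itemize}
\item $\to$ is weakly confluent, that is, any two one-step reducts of a term
have a common reduct \cite[Proposition~2.5]{CD};
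\item a weakly confluent SN relation is CR (Newman's lemma~\cite{Newman}).
\end{itemize}
The conclusion, which is due to~\cite{CD}, is correct, and
Theorem~\ref{thm:main} can replace SN in this deduction.

\begin{corollary}\label{cor:cr}
In both calculi, $\to$ and $\to_0$ are CR and generate the same equational
theory.
\end{corollary}

\begin{proof}
For a $(g)$-normal term $a$, write $a\rightsquigarrow|r|$ whenever $a\to r$
is a live step. Since $r\rtc|r|$, the relation $\rightsquigarrow$ is
contained in $\rtc$, and it is SN by Theorem~\ref{thm:main}. We claim that
\begin{equation}\label{eq:proj}
t\to t'\quad\Longrightarrow\quad
|t|\equiv|t'|\ \text{ or }\ |t|\rightsquigarrow|t'| .
\end{equation}
For a step that is not live, this is Lemma~\ref{lem:sim}\,\eqref{sim:dead}.
For a live computation step, it is the case $s\sim t$ in the proof of
Lemma~\ref{lem:post}, with $s\equiv|t|$. Otherwise the step contracts a live
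extensionality or top redex $E$ to $u$, and $|t|$ has $|E|$ at the same live
position. The term $|E|$ arises from $E$ by replacing $u$ with $|u|$, and the
displayed argument $x$ or component $\pi_iu$ with a canonical term if it is
terminal. The two components of a live pair are not both terminal. So $|E|$
is an extensionality or top redex with contractum $|u|$, which proves
\eqref{eq:proj}.

Let $a\rightsquigarrow|r_i|$ with $a\to r_i$ $(i=1,2)$. By weak confluence,
$r_1$ and $r_2$ have a common reduct $c$. By \eqref{eq:proj}, both $|r_i|$
reach $|c|$ by $\rightsquigarrow$-steps. So $\rightsquigarrow$ is CR by
Newman's lemma. Now let $t\rtc t_i$ $(i=1,2)$. By \eqref{eq:proj} and CR of
$\rightsquigarrow$, the terms $|t_1|$ and $|t_2|$ have a common reduct. As
$t_i\rtc|t_i|$, the relation $\to$ is CR.

Finally, by Corollary~\ref{cor:sn}, $\to_0$ takes every term to a
$\to$-normal form. By CR of $\to$, terms equal in the theory reach the same
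one. This gives both claims about $\to_0$.
\end{proof}

\appendix

\section{Expansions and other related work}

Mints' type-directed expansions, together with the computation rules and the
rule for $\top$, give an SN and CR relation that generates
$\lambda\beta\eta\pi*$~\cite{A93,DK,JG}. The expansions are forbidden at
certain positions, so this relation is not stable under contexts.
Theorem~\ref{thm:nogo} shows that no system containing $\beta$-reduction can
avoid this defect. The relation $\to_0$ also depends on positions, but it
keeps the contractions and restricts them only within terminal subterms.

The closest predecessor of Theorem~\ref{thm:main} is Curien and Di Cosmo's
result on $(g)$-normal terms in Remark~\ref{rem:CD}. The idea of obtaining CR
by passing to $(g)$-normal forms is also theirs. As reported in the appendix
of~\cite{A18}, Mints~\cite{Mints} already used $\beta\eta$-reduction modulo
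an equivalence on terms for the simply typed theory.

Postponement of $\eta$ is classical~\cite[Section~15.1]{Bar}. The form used in
Lemma~\ref{lem:post}, and the first paragraph of the proof of
Theorem~\ref{thm:main}, are an instance of Bachmair and Dershowitz's
quasi-commutation~\cite{BD}. The theorem is a relative termination result in
the sense of~\cite{Geser}. The counterexamples were suggested by the way
Girard's operator $J$ destroys normalization in System F~\cite{HM}, and by
the familiar encoding of recursion through a stored function.

\end{document}
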